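\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{The resolution limit of time-varying spectral analysis: optimal recovery of close, crossing and weak components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately one component of a sum of amplitude- and frequency-modulated oscillations can be recovered when nothing is assumed about the separation of the components. The answer is governed by the time $h$ that the phase of the component needs to drift away from all the other phases. If the $s$th derivatives of the envelopes and phases are bounded by $\epsilon$, the optimal error under perturbations of size $\delta$ and white noise of power $\sigma^2$ is of order $\epsilon h^s+\delta+\epsilon^{1/(2s+1)}\sigma^{2s/(2s+1)}$. We also find the optimal error in the instantaneous frequency and the smallest amplitude at which a component can be located. The upper and lower bounds match at each signal and each instant. They cover crossings of any multiplicity and order of contact, with constants that do not depend on amplitude ratios. The upper bound is attained by a causal procedure that cancels interfering components without locating them.
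\end{abstract}

\section{Introduction}

A basic task of time-frequency analysis is to split a recorded signal into oscillations whose amplitudes and frequencies drift. One observes
\begin{equation}\label{eq:model}
Y=\sum_k f_k+e+N,\qquad f_k(t)=A_k(t)e^{i\phi_k(t)},
\end{equation}
where $e$ is a bounded error and $N$ is random noise. One wants each $f_k$, together with its amplitude and its instantaneous frequency (IF). We absorb the customary factor $2\pi$ into the phase.

Daubechies, Lu and Wu \cite{DLW} proved that Synchrosqueezing does this for noiseless signals whose IFs stay apart. Thakur, Brevdo, Fu\v{c}kar and Wu \cite{TBFW}, whose paper is our starting point, showed that the conclusion survives small bounded errors and small white noise. The theory now extends to much more general noise \cite{CCW,Yang,WZ}, and the decomposition is known to be approximately unique \cite{CCW,KMW}. All of these results require separated IFs. In the recent analysis \cite{WZ} the number of components and the IF curves are also taken as given, and estimating that number is described as open.

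When two IFs approach each other, the transform is distorted by interference \cite{WFD,CNW}. The main rigorous approach to crossing IFs adds a chirp-rate variable \cite{LHJC,CJLL,CW}, and has recently been combined with reassignment of arbitrary order \cite{LCJY}. It replaces the gap in frequency by a gap in frequency and chirp rate. A chirplet coefficient decays only like the inverse square root of the mismatch in chirp rate \cite[Lemma 1]{CW}, so components leak into one another, and the leakage enters the error bounds. There are also estimators designed for interfering modes \cite{DMP,MP}, and kernel methods that allow crossing and vanishing modes \cite{OSY}. To our knowledge, it was not known in any of these settings which part of the error is due to the method and which part is unavoidable.

This paper answers that question with no separation hypothesis. Suppose that $|A_k^{(s)}|$ and $|\phi_k^{(s)}|$ are at most $\epsilon$, that $|e|\le\delta$, and that the noise has power $\sigma^2$. Put
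\begin{equation}\label{eq:hk}
h_k(t)=\max_{j\ne k}h_{jk}(t),\qquad h_{jk}(t)=\min_{1\le m<s}\big|\phi_j^{(m)}(t)-\phi_k^{(m)}(t)\big|^{-1/m}.
\end{equation}
We show that the best possible error in $f_k(t)$ is
\begin{equation}\label{eq:rate}
\asymp\ \epsilon\,h_k(t)^s+\delta+\epsilon^{1/(2s+1)}\sigma^{2s/(2s+1)},
\end{equation}
with constants that depend only on $s$ and a bound on the number of components. This holds for every component whose amplitude exceeds a large multiple of \eqref{eq:rate}, provided that it also clears the noise term by a logarithmic factor, and both requirements are necessary. The last term in \eqref{eq:rate} is the classical rate of nonparametric regression. The first term is the entire cost of interference. It is present even without noise, and it does not depend on how close the other components are to one another.

The upper bound rests on one algebraic fact. Any bounded number of chirps can be annihilated by a differential operator that fixes the component we want, and the polynomial coefficients of this operator are bounded uniformly in the chirps. Such an operator can be fitted to the data by a ridge regression.

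Several ideas here have a history. Annihilating operators underlie Prony's method \cite{SP} and null space pursuit \cite{PH}. Weak differential equations for a single component underlie the phase transform, its higher-order versions \cite{PM,LCJY} and the distribution derivative method \cite{Betser}. Fitting a reproducing filter to the data is due to Nemirovski and his coauthors \cite{GN,JN}, who use convolution filters to denoise the whole signal. Our choice of window length is a variant of Lepski's method \cite{Lepski}, and the lower bounds use the standard reduction to testing \cite{Tsybakov}.

Section \ref{sec:main} contains the theorems and their proofs, with consequences for uniqueness and for following components through crossings. Section \ref{sec:impl} discusses computation, and Section \ref{sec:ex} evaluates the bounds in the standard examples.

\section{The Resolution Limit}\label{sec:main}

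\subsection{Signals and notation}

The theorems of \cite{DLW,TBFW} give errors $O(\epsilon^{1/3})$ for slowly modulated components whose IFs have a fixed relative gap. We drop the gap, allow any order of smoothness, and let components vanish.

\begin{defn}[Signal class]
Fix integers $s\ge2$ and $K\ge1$. For $\epsilon>0$ put $H=\epsilon^{-1/s}$, and let $\Omega\ge1/H$. The class $\cA_{\epsilon,\Omega}$ consists of the decompositions $f=\sum_{k=1}^{K_0}f_k$ with $K_0\le K$ and $f_k=A_ke^{i\phi_k}$, where $A_k\in C^s(\mathbb R;\mathbb C)$, $\phi_k\in C^s(\mathbb R;\mathbb R)$ and
\[
|A_k|\le1,\qquad |A_k^{(s)}|\le\epsilon,\qquad |\phi_k^{(s)}|\le\epsilon,\qquad |\phi_k'|\le\Omega .
\]
A decomposition \emph{has room} if these bounds hold with their right sides halved.
\end{defn}

The amplitude of $f_k$ is $|f_k|$, and its IF is $\operatorname{Im}(\log f_k)'$. When the envelope $A_k$ is positive, these are $A_k$ and $\phi_k'$.

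In \eqref{eq:model} we assume that $\|e\|_\infty\le\delta$ and that $N$ is a centered Gaussian linear functional on $L^2$ with $\mathbb E|N(w)|^2\le\sigma^2\|w\|_2^2$. The noise may be real or complex, colored or nonstationary. Diagonalizing the covariance of $N(w)\in\mathbb R^2$ gives
\begin{equation}\label{eq:tail}
\mathbb P\big(|N(w)|>x\sigma\|w\|_2\big)\le2e^{-x^2/2}.
\end{equation}

Fix a time $t$. We call the number $h_k=h_k(t)\in[0,\infty]$ in \eqref{eq:hk} the \emph{resolution time} of $f_k$. It is $0$ if there is no other component. For $\lambda\ge1$ put
\[
\ell_k(\lambda)=\max\big\{h_k,\ (\delta/\epsilon)^{1/s},\ (\lambda\sigma/\epsilon)^{2/(2s+1)}\big\},
\]
so that $\epsilon\ell_k(1)^s$ is comparable to \eqref{eq:rate}. We call $f_k$ \emph{steady at scale $\ell$} if $\ell^m|A_k^{(m)}(t)|\le|A_k(t)|$ for $1\le m<s$. This condition is used only for derivatives of $\log f_k$, which are unstable near zeros of the envelope.

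Constants $c,C>0$ depend only on $s$ and $K$ unless stated otherwise. In the construction and in all proofs we take $H$ as the unit of time. Then $\epsilon=1$, while $\Omega$ becomes $\Omega H\ge1$ and $\sigma$ becomes $\sigma H^{-1/2}$. The Landau--Kolmogorov inequality on $\mathbb R$, $\|g^{(m)}\|_\infty\le C_n(\|g\|_\infty+\|g^{(n)}\|_\infty)$ for $m\le n$, gives
\begin{equation}\label{eq:LK}
|A_k^{(m)}|\le C_0\quad(0\le m\le s),\qquad |\phi_k^{(m)}|\le C_0\Omega\quad(1\le m\le s).
\end{equation}

Let $\cP_n$ be the complex polynomials of degree at most $n$, with norm $\|p\|=\max_m|p^{(m)}(0)|$. Let $\cQ$ be the real polynomials in $\cP_{s-1}$ that vanish at $0$, and write $\|P\|_h=\|P(h\,\cdot)\|$ for $P\in\cQ$. Let $P_k\in\cQ$ be the Taylor polynomial of $u\mapsto\phi_k(t+u)-\phi_k(t)$. Then
\begin{equation}\label{eq:mono}
\|P\|_{h'}\le\frac{h'}h\|P\|_h\quad(h'\le h),\qquad \|P_j-P_k\|_h\ge\frac h{h_{jk}}\quad(h\ge h_{jk}).
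\end{equation}

\subsection{A chirplet transform without leakage}

Let $D=d/dx$, and let $\cD_M$ be the space of operators $L=\sum_{0\le\alpha,\beta\le M}c_{\alpha\beta}x^\alpha D^\beta$. We write $|L|$ for the Euclidean norm of the coefficients, and $L^Tg=\sum c_{\alpha\beta}(-D)^\beta(x^\alpha g)$. In the next lemma the polynomials $Q_j$ may be arbitrarily large, and arbitrarily close to one another.

\begin{lem}\label{lem:ann}
For every $n\ge0$ there are $M(n)\ge s$ and $C(n)$, depending only on $n,s,K$, with the following property. If $J\le K$ and $Q_1,\dots,Q_J\in\cQ$ satisfy $\|Q_j\|\ge\frac12$, then some $L\in\cD_{M(n)}$ with $|L|\le C(n)$ satisfies
\[
Lq=q,\qquad L(qe^{iQ_j})=0\qquad\text{for all }q\in\cP_n\text{ and all }j.
\]
\end{lem}

\begin{proof}
Put $T_j=\|Q_j\|^{-1}(D-iQ_j')$. For a polynomial $p$ and any $Q\in\cQ$,
\[
T_j(pe^{iQ})=\|Q_j\|^{-1}\big(p'+i(Q'-Q_j')p\big)e^{iQ}.
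\]
So $T_j$ maps $\cP_me^{iQ}$ into $\cP_{m+s-2}e^{iQ}$, and $T_j^{m+1}$ annihilates $\cP_me^{iQ_j}$. Define $n_1=n$, $n_{j+1}=n_j+(n_j+1)(s-2)$, and
\[
T=T_J^{n_J+1}\cdots T_1^{n_1+1}.
\]
The first $j-1$ powers to act map $\cP_ne^{iQ_j}$ into $\cP_{n_j}e^{iQ_j}$, which the next power annihilates. Hence $T(qe^{iQ_j})=0$ for all $q\in\cP_n$ and all $j$. Taking $Q=0$ shows that $T$ maps $\cP_n$ into $\cP_{n'}$, where $n'=n_{J+1}$.

Each $T_j$ has the form $\tau D-iU$, with $\tau\in[0,2]$, $U\in\cP_{s-2}$ and $\|U\|=1$. These operators form a compact family. Each is injective on polynomials, because $\deg(Up)>\deg p'$ for $p\ne0$. They are therefore bounded below on each $\cP_m$, uniformly over the family. It follows that $T$ has bounded coefficients, and that $T:\cP_n\to\cP_{n'}$ has a left inverse $R$ of bounded norm.

For $p\in\cP_{n'}$, Taylor's formula gives
\[
Rp=\sum_{\beta=0}^{n'}\frac{R(x^\beta)}{\beta!}\,p^{(\beta)}(0)
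=\sum_{\beta=0}^{n'}\sum_{\alpha=0}^{n'}\frac{R(x^\beta)}{\beta!}\,\frac{(-x)^\alpha}{\alpha!}\,D^{\alpha+\beta}p .
\]
The right side defines a differential operator $\widetilde R$ with polynomial coefficients of bounded degree and size. Take $L=\widetilde RT$.
\end{proof}

Fix the integers
\[
M_1=M(s-1),\qquad M_2=M\big((M_1+1)(s-1)\big),\qquad \nu_1=3M_2+s-1,\qquad \nu_2=\nu_1+3M_1 .
\]
Write $\langle y,g\rangle=\int_{-1}^0yg\,dx$, without conjugation. Put $\chi(x)=-x(1+x)$ and $g_\nu=\chi^{M_1}x^\nu$.

\begin{defn}[Annihilating chirplet transform]
For a scale $h\in(0,1]$ and $P\in\cQ$, let $y(x)=Y(t+hx)e^{-iP(hx)}$. Minimize
\begin{equation}\label{eq:ridge}
F(L,p)=\sum_{\nu=0}^{\nu_1}\big|\langle y,L^Tg_\nu\rangle-\langle p,g_\nu\rangle\big|^2+h^{2s}|L-\Id|^2
\end{equation}
over $p\in\cP_{s-1}$ and over the operators $L\in\cD_{M_1}$ that fix every element of $\cP_{s-1}$. The transform $S(h,P)$ is the minimizing polynomial $p$.
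\end{defn}

The admissible operators are $\Id$ plus combinations of the $x^\alpha D^\beta$ with $\beta\ge s$. Thus \eqref{eq:ridge} is a linear least squares problem. Its quadratic part is positive definite, so the minimizer is unique. It uses the data only through the moments $\langle y,x^\nu\rangle$ with $\nu\le\nu_2$.

\begin{lem}\label{lem:cancel}
Suppose that $y=q+\sum_{j=1}^Jq_je^{iQ_j}+r$, where $J\le K$, $q,q_j\in\cP_{s-1}$, $Q_j\in\cQ$ and $\|Q_j\|\ge\frac12$. If $|\langle r,x^\nu\rangle|\le\Lambda h^s$ for all $\nu\le\nu_2$, then $\|S(h,P)-q\|\le C_\Lambda h^s$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\Lambda$. Put $y_0=y-r$. Each $g_\nu$ vanishes to order $M_1$ at $-1$ and $0$, so integration by parts gives, for $L\in\cD_{M_1}$,
\begin{equation}\label{eq:parts}
\big|\langle y,L^Tg_\nu\rangle-\langle Ly_0,g_\nu\rangle\big|=|\langle r,L^Tg_\nu\rangle|\le C|L|h^s .
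\end{equation}
Let $L_0$ be given by Lemma \ref{lem:ann} with $n=s-1$. It is admissible and $L_0y_0=q$, so $F(L_0,q)\le Ch^{2s}$. The minimizer $(\widehat L,\widehat p)$ does at least as well. Hence $|\widehat L|\le C$, and \eqref{eq:parts} gives
\begin{equation}\label{eq:small}
|\langle\widehat Ly_0-\widehat p,\,g_\nu\rangle|\le Ch^s\qquad(\nu\le\nu_1).
\end{equation}

The fitted operator need not annihilate the chirps, but it preserves their form. With $\rho=q-\widehat p$,
\[
\widehat Ly_0-\widehat p=\rho+\sum_j\tilde q_je^{iQ_j},\qquad \deg\tilde q_j\le(M_1+1)(s-1).
\]
A second application of Lemma \ref{lem:ann} gives $L_1\in\cD_{M_2}$ with $|L_1|\le C$ and $L_1(\widehat Ly_0-\widehat p)=\rho$. Let $G=\chi^{M_1+M_2}\overline\rho$. Then $L_1^TG$ is $\chi^{M_1}$ times a polynomial of degree at most $\nu_1$ and norm at most $C\|\rho\|$. Integrating by parts and using \eqref{eq:small}, we get
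\[
c\|\rho\|^2\le\langle\rho,G\rangle=\langle\widehat Ly_0-\widehat p,\,L_1^TG\rangle\le Ch^s\|\rho\| .\qedhere
\]
\end{proof}

We now apply this to \eqref{eq:model}. Call a pair $(h,P)$ \emph{quiet} if $\delta\le h^s$ and $N$ contributes at most $h^s$ in modulus to each moment $\langle y,x^\nu\rangle$, $\nu\le\nu_2$. Each such contribution is $N(w)$ for some $w$ with $\|w\|_2^2\le1/h$. So if $\delta\le h^s$, then \eqref{eq:tail} gives
\begin{equation}\label{eq:quiet}
\mathbb P\big((h,P)\text{ is not quiet}\big)\le C\exp\big(-h^{2s+1}/2\sigma^2\big).
\end{equation}
We measure the strength of $f_k$ at scale $h$ by
\[
\Theta_k(h)=\max_{0\le m<s}|A_k^{(m)}(t)|\,h^{m-s}.
\]
It decreases in $h$. It satisfies $2\Theta_k(h)\le\Theta_k(h/2)\le2^s\Theta_k(h)$, and $\Theta_k(1)\le C_0$ by \eqref{eq:LK}.

\begin{lem}\label{lem:conc}
There is $C_1\ge1$ such that the following hold for all $h\le1$ and $P\in\cQ$.
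\begin{enumerate}
\item If $(h,P)$ is quiet and $\|S(h,P)\|>C_1h^s$, then some $j$ satisfies $\|P-P_j\|_h<\frac12$ and $\Theta_j(h)\ge1$.
\item Suppose that $\|P-P_k\|_h\le\frac12$ and $\Theta_k(h)\|P-P_k\|_h\le\Lambda$. Let $b(u)=f_k(t+u)e^{-iP(u)}$, and let $B\in\cP_{s-1}$ be its Taylor polynomial at $0$. Then $|b(u)-B(u)|\le C_\Lambda|u|^s$ for $|u|\le h$. Moreover, if $h_k\le\eta\le h$ and $(\eta,P)$ is quiet, then
\[
\|S(\eta,P)-B(\eta\,\cdot)\|\le C_\Lambda\eta^s .
\]
\item If the hypotheses of part 2 hold with $\Lambda=1$ and $\eta=h$, then $\|S(h,P)\|\ge(\Theta_k(h)-C_1)h^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde A_j\in\cP_{s-1}$ be the Taylor polynomial of $e^{i\phi_j(t)}A_j(t+u)$. Since $|A_j|\le1$,
\begin{equation}\label{eq:taylor}
\big|f_j(t+u)-\widetilde A_j(u)e^{iP_j(u)}\big|\le2|u|^s/s!\le|u|^s .
\end{equation}

For part 1, suppose there is no such $j$. A component with $\Theta_j(h)<1$ is at most $4h^s$ on $|u|\le h$, and we put it into $r$. Every other component has $\|P_j-P\|_h\ge\frac12$. By \eqref{eq:taylor}, Lemma \ref{lem:cancel} applies with $q=0$, $q_j=\widetilde A_j(h\,\cdot)$ and $Q_j=(P_j-P)(h\,\cdot)$. It gives $\|S(h,P)\|\le Ch^s$, a contradiction if $C_1$ is large.

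For part 2, put $\psi=P_k-P$ and $\tilde b=\widetilde A_ke^{i\psi}$. By \eqref{eq:taylor}, $|b-\tilde b|\le|u|^s$, so $\tilde b$ also has Taylor polynomial $B$. On $|u|\le h$ we have
\[
|\widetilde A_k^{(m)}|\le C\Theta_k(h)h^{s-m},\qquad |(e^{i\psi}-1)^{(m)}|\le C\|\psi\|_hh^{-m}\qquad(0\le m\le s).
\]
Leibniz's rule gives
\begin{equation}\label{eq:leib}
|(\tilde b-\widetilde A_k)^{(m)}|\le C\Lambda h^{s-m}\qquad(0\le m\le s,\ |u|\le h).
\end{equation}
Since $\widetilde A_k^{(s)}=0$, the case $m=s$ proves the bound on $b-B$. For $j\ne k$ and $h_k\le\eta\le h$, \eqref{eq:mono} gives $\|P_j-P\|_\eta\ge1-\frac12$. So Lemma \ref{lem:cancel} applies at scale $\eta$ with $q=B(\eta\,\cdot)$.

For part 3, \eqref{eq:leib} at $u=0$ gives $\|B(h\,\cdot)-\widetilde A_k(h\,\cdot)\|\le Ch^s$. Also $\|\widetilde A_k(h\,\cdot)\|=\Theta_k(h)h^s$. Now use part 2.
\end{proof}

Part 1 is the absence of leakage. At distance $\frac12$ from the components, the transform has already fallen to the size of the Taylor remainder, however strong those components are.

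\subsection{Recovery}

Put $\Theta^*=\max(C_0,\,3\cdot2^sC_1)$ and $\gamma=1/\Theta^*$. Let $C_2$ be the constant in Lemma \ref{lem:conc}(2) for $\Lambda=\Theta^*$. Let $\cG_h$ be the set of $P\in\cQ$ such that, for $1\le m<s$, the number $h^mP^{(m)}(0)$ lies in $\gamma\mathbb Z$ and has modulus at most $C_0\Omega h^m+\gamma$. By \eqref{eq:LK}, each $P_k$ is within $\gamma$ of $\cG_h$ in the norm $\|\cdot\|_h$. For $h\le1$ we have $\#\cG_h\le C(1+\Omega h)^{s-1}$. A \emph{dyadic scale} is one of $1,\frac12,\frac14,\dots$. We write $[z]_r$ for the point of the disc $\{|w|\le r\}$ nearest to $z$.

\begin{defn}[The procedure with floor $h_*>0$]\label{def:proc}\hfill
\begin{enumerate}
\item \emph{Detection.} Start with an empty list. Go through the dyadic scales $h\ge h_*$ in decreasing order, and through each $\cG_h$ in a fixed order. Add $(h,P)$ to the list if $\|S(h,P)\|>C_1h^s$ and $\|P-P'\|_h\ge1$ for every entry $(h',P')$ already on it.
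\item \emph{Refinement.} For each entry $(h,P)$, put $\eta_n=2^{-n}h$ and $z_{n,m}=\eta_n^{-m}S(\eta_n,P)^{(m)}(0)$ for $0\le m<s$. Output
\[
\widehat f(t+u)=e^{iP(u)}\sum_{m<s}Z_m\frac{u^m}{m!},\qquad Z_m=z_{0,m}+\sum_{n\ge0}\big[z_{n+1,m}-z_{n,m}\big]_{2C_2\eta_n^{s-m}} .
\]
\end{enumerate}
\end{defn}

The procedure uses only the data on $[t-H,t]$ and the numbers $s,K,\epsilon,\Omega,h_*$. The floor sets the weakest amplitude that we look for. It does not enter the error bounds.

\begin{thm}[Recovery without separation]\label{thm:upper}
Let $Y$ be given by \eqref{eq:model} for any decomposition in $\cA_{\epsilon,\Omega}$. Let $\lambda\ge1$, and suppose that
\begin{equation}\label{eq:floor}
\epsilon h_*^s\ge\delta,\qquad \epsilon^2h_*^{2s+1}\ge\sigma^2\big(\lambda^2+2s\log(1+\Omega h_*)\big).
\end{equation}
There are constants $C$ and $C_*$ such that, with probability at least $1-Ce^{-\lambda^2/2}$, the outputs can be assigned to distinct components so that the following holds. Every component with
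\begin{equation}\label{eq:visible}
|f_k(t)|\ge C_*\,\epsilon\max(h_k,h_*)^s
\end{equation}
receives an output $\widehat f_k$, and with $\ell=\ell_k(\lambda)$:
\begin{enumerate}
\item $|\widehat f_k(t+u)-f_k(t+u)|\le C\epsilon\ell^s$ for $|u|\le\ell$.
\item If $f_k$ is steady at scale $\ell$, then for $1\le m<s$,
\[
\big|(\log\widehat f_k)^{(m)}(t)-(\log f_k)^{(m)}(t)\big|\le\frac{C\epsilon\,\ell^{s-m}}{|f_k(t)|}.
\]
\end{enumerate}
In particular, if all components satisfy \eqref{eq:visible}, then the number of outputs is the number of components.
\end{thm}

\begin{proof}
\emph{The good event.} Let $\lambda_*^2=\lambda^2+2s\log(1+\Omega h_*)$. By \eqref{eq:quiet} and \eqref{eq:floor}, the probability that some pair examined during detection is not quiet is at most
\[
C(1+\Omega h_*)^{s-1}\sum_{n\ge0}2^{n(s-1)}e^{-2^n\lambda_*^2/2}\le Ce^{-\lambda^2/2}.
\]
For each $k$, let $\mathcal E_k$ be the set of pairs $(h,P)$ with $h$ dyadic, $P\in\cG_h$, $1\le\Theta_k(h)\le\Theta^*$ and $\|P-P_k\|_h<\frac12$. This set is deterministic. It has at most $C$ elements, because $\Theta_k$ at least doubles when $h$ is halved. We also ask that $(\eta,P)$ be quiet whenever $(h,P)\in\mathcal E_k$ and $\eta\ge\ell_k(\lambda)$ is dyadic. By \eqref{eq:quiet}, this fails with probability at most $C\sum_{n\ge0}e^{-2^n\lambda^2/2}\le Ce^{-\lambda^2/2}$. From now on all these pairs are quiet.

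\emph{Assignment.} By Lemma \ref{lem:conc}(1), each entry $(h,P)$ can be assigned to a component $j$ with
\begin{equation}\label{eq:assign}
\|P-P_j\|_h<\tfrac12,\qquad\Theta_j(h)\ge1 .
\end{equation}
If an earlier entry $(h',P')$ were assigned to the same $j$, then $h'\ge h$, and \eqref{eq:mono} would give $\|P-P'\|_h<1$. The selection rule excludes this. So distinct entries go to distinct components.

\emph{Detection.} Let $k$ satisfy \eqref{eq:visible}, and let $\bar h$ be the largest dyadic scale with $\Theta_k(\bar h)\ge3C_1$. Since $\Theta_k(h)\ge|f_k(t)|h^{-s}$ and $|f_k(t)|\le1$, this scale exists and
\begin{equation}\label{eq:hbar}
\bar h\ge\tfrac12\big(|f_k(t)|/3C_1\big)^{1/s}.
\end{equation}
If $C_*\ge3\cdot4^sC_1$, it follows that
\begin{equation}\label{eq:star}
\bar h\ge2\max(h_k,h_*).
\end{equation}
The proof of part 1 uses \eqref{eq:visible} only through \eqref{eq:star}. By maximality of $\bar h$, we have $\Theta_k(\bar h)\le\Theta^*$.

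Choose $P^\circ\in\cG_{\bar h}$ with $\|P^\circ-P_k\|_{\bar h}\le\gamma$. Lemma \ref{lem:conc}(3) gives $\|S(\bar h,P^\circ)\|\ge2C_1\bar h^s$. So either $(\bar h,P^\circ)$ is added to the list or an earlier entry blocks it. In both cases there is an entry $(h,P)$ with $h\ge\bar h$ and $\|P-P^\circ\|_{\bar h}<1$. If this entry is assigned to $j$, then $\|P_j-P_k\|_{\bar h}<\frac12+1+\gamma\le2$. By \eqref{eq:mono} and \eqref{eq:star}, this forces $j=k$. Moreover $1\le\Theta_k(h)\le\Theta_k(\bar h)\le\Theta^*$, so $(h,P)\in\mathcal E_k$.

\emph{Refinement.} By \eqref{eq:floor} and \eqref{eq:star}, $\ell\le\max(h_k,h_*)\le h$. With $b$ as in Lemma \ref{lem:conc}(2),
\[
|z_{n,m}-b^{(m)}(0)|\le C_2\eta_n^{s-m}\qquad\text{whenever }\eta_n\ge\ell .
\]
If $\ell=0$, no increment is clipped and $Z_m=b^{(m)}(0)$, which proves both parts. Otherwise let $n_*$ be the last index with $\eta_{n_*}\ge\ell$. The increments with $n<n_*$ are not clipped, so they telescope. Since $\eta_{n_*}<2\ell$,
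\begin{equation}\label{eq:Z}
|Z_m-b^{(m)}(0)|\le C_2\eta_{n_*}^{s-m}+2C_2\sum_{n\ge n_*}\eta_n^{s-m}\le C_3\ell^{s-m},\qquad C_3=5\cdot2^sC_2 .
\end{equation}
Together with the bound on $b-B$, this proves part 1.

For part 2, put $\xi_m=\ell^mb^{(m)}(0)/b(0)$ and $\widehat\xi_m=\ell^mZ_m/b(0)$. Then $\xi_0=1$. Steadiness and $\|P-P_k\|_\ell\le\frac12$ give $|\xi_m|\le C$. If $C_*\ge2C_3$, then \eqref{eq:Z} gives
\[
|\widehat\xi_m-\xi_m|\le C_3\ell^s/|f_k(t)|\le\tfrac12 .
\]
The number $\ell^m(\log b)^{(m)}(0)$ is a fixed polynomial in $\xi_1/\xi_0,\dots,\xi_m/\xi_0$, so it is a Lipschitz function of $\xi$ on this region. The factor $e^{iP}$ is common to $f_k$ and $\widehat f_k$, and part 2 follows.
\end{proof}

Taking $m=1$ and imaginary parts, we find that the IF is recovered with error $C\epsilon\ell^{s-1}/|f_k(t)|$. The other components need not be recoverable themselves. They may coincide, cancel one another, or be too weak to detect.

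\subsection{Lower bounds}

We next show that no method does better, even one that sees the whole record. So that labels play no role, we let a method offer $K$ guesses for a single number. We say that this number is \emph{uncertain by $r$} on a family of inputs if, for every such method, there is a member for which all guesses are off by at least $r$ with probability at least $\frac12$. An input is a decomposition together with a perturbation $e$ with $\|e\|_\infty\le\delta$. The noise is now circular complex white noise of power $\sigma^2\ge0$.

\begin{thm}[Optimality at every signal]\label{thm:lower}
Take any decomposition in $\cA_{\epsilon,\Omega}$ that has room, and any $k$ and $t$. Put $\ell=\min(\ell_k(1),H)$, and suppose that $\ell>0$. The families in parts 1 and 2 lie in $\cA_{\epsilon,\Omega}$ and are obtained by changing only the envelopes, only on $[t-\ell,t+\ell]$. In particular, they have the same resolution times as the given decomposition.
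\begin{enumerate}
\item There is a family on which $f_k(t)$ is uncertain by $c\,\epsilon\ell^s$.
\item If $|f_k(t)|\ge\epsilon\ell^s$ and $f_k$ is steady at scale $\ell$, there is a family on which the real and imaginary parts of $(\log f_k)^{(m)}(t)$, $1\le m<s$, are each uncertain by $c\,\epsilon\ell^{s-m}/|f_k(t)|$.
\item Let $h\le H$ and $n=\lfloor\Omega h\rfloor\ge16K^2$, and suppose that $\epsilon^2h^{2s+1}\le\sigma^2\log n$. There is a family of one-component signals in $\cA_{\epsilon,\Omega}$ with $|f(t)|=c\,\epsilon h^s$ on which the IF at $t$ is uncertain by $1/(2h)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a real $\beta\in C_c^\infty(-1,1)$ with $\beta^{(m)}(0)=1$ for $0\le m<s$. Let $0<\theta\le\theta_0$, where $\theta_0$ is a small constant. For part 1, put $v(t+u)=\theta\ell^s\beta(u/\ell)$. For part 2, put
\[
v=A_k(e^w-1),\qquad w(t+u)=(1+i)\,\theta\,\ell^s|f_k(t)|^{-1}\beta(u/\ell).
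\]
In both cases
\begin{equation}\label{eq:v}
|v^{(m)}|\le C\theta\ell^{s-m}\qquad(0\le m\le s).
\end{equation}
For part 2 this follows from Leibniz's rule. Indeed, steadiness and $|A_k^{(s)}|\le1\le|f_k(t)|\ell^{-s}$ give $|A_k^{(m)}|\le C|f_k(t)|\ell^{-m}$ on $|u|\le\ell$.

Replace $A_k$ by $A_k+v$. This moves $f_k(t)$ by $\theta\ell^se^{i\phi_k(t)}$ in part 1. In part 2 it moves $(\log f_k)^{(m)}(t)$ by $(1+i)\theta\ell^{s-m}/|f_k(t)|$. We hide the change in one of three ways, at least one of which is available by the definition of $\ell$.
\begin{itemize}
\item Suppose $\ell\le h_{jk}$ for some $j\ne k$. Then $|(\phi_k-\phi_j)^{(m)}|\le C\ell^{-m}$ on $|u|\le\ell$ for $1\le m\le s$, by Taylor's formula and $\ell\le1$. So $ve^{i(\phi_k-\phi_j)}$ also satisfies \eqref{eq:v}. Subtract it from $A_j$. The sum $f$ is unchanged.
\item Suppose $\ell^s\le\delta$. Take $e=-ve^{i\phi_k}$, which is at most $\delta$ for small $\theta_0$. Then $f+e$ is the original signal.
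\item Suppose $\ell^{2s+1}\le\sigma^2$. Then the change in $f$ has squared $L^2$ norm at most $C\theta_0^2\sigma^2\le\sigma^2\log2$.
\end{itemize}
By \eqref{eq:v} and the room in the original bounds, the new decomposition is in the class when $\theta_0$ is small.

Let $\mathbb P_0$ be the law of the original signal plus noise. If $\sigma>0$ and the signal is shifted by $\Delta\in L^2$, the likelihood ratio has second moment $\exp(2\|\Delta\|_2^2/\sigma^2)$. By the Cauchy--Schwarz inequality, every event $E$ satisfies
\begin{equation}\label{eq:CS}
\mathbb P_\Delta(E)\le\mathbb P_0(E)^{1/2}\exp\big(\|\Delta\|_2^2/\sigma^2\big).
\end{equation}
Let $\theta$ run through the $16K$ multiples of $\theta_0/16K$ in $(0,\theta_0]$. The target then takes $16K$ equally spaced values. Let $E_\theta$ be the event that some guess is closer than half the spacing to the value for $\theta$. At most $K$ of these events occur together, so $\mathbb P_0(E_\theta)\le\frac1{16}$ for some $\theta$. For this member, the law of the data is $\mathbb P_0$ in the first two cases, and in the third \eqref{eq:CS} bounds the probability of $E_\theta$ by $\frac14\cdot2$. This proves parts 1 and 2.

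For part 3, take the signals $f(t+u)=ch^s\beta(u/h)e^{i\nu u/h}$, $\nu=1,\dots,n$. For small $c$ they are in the class and satisfy $\|f\|_2^2\le\frac14\sigma^2\log n$. Their IFs at $t$ are $\nu/h$. Let $\mathbb P_0$ now be the law of pure noise. As before, some $\nu$ has $\mathbb P_0(E_\nu)\le K/n$. By \eqref{eq:CS}, the probability of success for this signal is at most $(K/n)^{1/2}n^{1/4}\le\frac12$.
\end{proof}

For fixed $\lambda$, parts 1 and 2 match the two bounds of Theorem \ref{thm:upper}. Part 1 also shows that a component smaller than $c\epsilon\ell^s$ cannot be estimated to within its own size, and part 3 shows that the logarithm in \eqref{eq:floor} is needed. So the detection threshold \eqref{eq:visible} is sharp too.

For components of comparable size, the lower bounds do not rely on complex envelopes.

\begin{cor}[Real amplitudes]\label{cor:real}
In Theorem \ref{thm:lower}, suppose that all $A_j$ are real, that $A_j(t)\ge a>0$ for all $j$, and that $\ell\le cH$. Here constants may depend on $a$.
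\begin{enumerate}
\item The uncertainty bounds in parts 1 and 2 hold on families in $\cA_{\epsilon,\Omega}$ with real envelopes and with $h_k\le2\ell$.
\item Suppose that two other components satisfy $h_{j_1k},h_{j_2k}\ge a\ell$ and $|\sin(\phi_{j_1}(t)-\phi_{j_2}(t))|\ge a$. Then $\phi_k^{(m)}(t)$, $1\le m<s$, is uncertain by $c\,\epsilon\ell^{s-m}$ on a family in which neither the sum nor any amplitude is changed.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:LK}, $f_k$ is steady at scale $\ell$, and all $A_j\ge a/2$ on $|u|\le\ell$. Each modified component above is therefore $f_j(1+W_j)$, where $W_j$ satisfies \eqref{eq:v}. Write it with envelope $A_j|1+W_j|$ and phase $\phi_j+\arg(1+W_j)$. Both changes satisfy \eqref{eq:v}, so we remain in the class. Each norm $\|P_j-P_k\|_{2\ell}$ was at least $2$ and changes by at most $C\theta\le1$. This proves part 1.

For part 2, choose $\ell'=c\ell$ so that the sine stays at least $a/2$ in modulus on $|u|\le\ell'$. Put $w(t+u)=\theta\ell'^s\beta(u/\ell')$, $z_1=f_{j_1}/f_k$ and $z_2=f_{j_2}/f_k$. We look for real $w_1,w_2$ with
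\[
z_1(e^{iw_1}-1)+z_2(e^{iw_2}-1)=1-e^{iw}.
\]
At $w_1=w_2=0$ the Jacobian is $\operatorname{Im}(\bar z_1z_2)$, which is bounded away from zero, and $(z_1,z_2)$ ranges over a compact set. The implicit function theorem gives $w_n=w\,G_n(w,z_1,z_2)$ for $n=1,2$, with smooth $G_n$. Since $|z_n^{(m)}|\le C\ell^{-m}$ for $m\le s$, the $w_n$ satisfy \eqref{eq:v}. Add $w,w_1,w_2$ to the three phases, and conclude as in Theorem \ref{thm:lower}.
\end{proof}

\subsection{Uniqueness and tracking}

The next statement is a version of the identifiability theorems of \cite{CCW,KMW} without their frequency gap. No separation or size condition is placed on the competing decomposition. By the first case in the proof of Theorem \ref{thm:lower}, the bound has the right order.

\begin{cor}[Identifiability]\label{cor:ident}
Let $\sum_{k=1}^{K_0}f_k=\sum_{k=1}^{K_1}g_k$ be two decompositions in $\cA_{\epsilon,\Omega}$ with $K_1\le K_0$. Suppose that $|f_k(t)|>C_4\epsilon h_k^s$ for all $k$, where the $h_k$ belong to the first decomposition and $C_4$ is a large constant. Then $K_1=K_0$, and after relabeling,
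\[
|g_k(t)-f_k(t)|\le C\epsilon h_k^s\qquad\text{for all }k .
\]
\end{cor}

\begin{proof}
Run the procedure on the common sum, with $\delta=\sigma=0$ and a sufficiently small floor. By Theorem \ref{thm:upper} the list has $K_0$ entries, one for each $f_k$. Let $r_k$ be the scale of the $k$th entry. By \eqref{eq:hbar} we may assume that $r_k\ge48C_1\max(h_k,h_*)$.

The same entries are assigned to distinct components of the second decomposition. Hence $K_1=K_0$, and we label the $g_k$ accordingly. We mark their quantities with a superscript $g$. By \eqref{eq:assign}, $\|P_k^g-P_k\|_{r_k}<1$. Since $4h_{jk}\le\min(r_j,r_k)$, we get $\|P_j^g-P_k^g\|_{4h_{jk}}\ge4-2$, and so $h_k^g\le4h_k$.

Also $\Theta_k^g(r_k)\ge1$, so $\Theta_k^g\ge3C_1$ at some dyadic scale that is at least $r_k/6C_1\ge2\max(h_k^g,h_*)$. Thus \eqref{eq:star} holds for $g_k$. The $k$th output is therefore within $Ch_k^s$ of both $f_k(t)$ and $g_k(t)$.
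\end{proof}

When two IF curves meet, one also wants to know whether they cross or turn back. The resolution time governs this as well.

\begin{cor}[Crossing or turning back]\label{cor:track}\hfill
\begin{enumerate}
\item Assume \eqref{eq:floor}. Suppose that on $[0,T]$ every component satisfies $h_k(t)\le h_*/6$ and $|f_k(t)|\ge C_*\epsilon h_*^s$. Run the procedure at the multiples of $h_*$ in $[0,T]$. Link each entry $(h,P)$ to the entry $(h',P')$ at the next time that minimizes $\|P(h_*+\cdot)-P(h_*)-P'\|_{h_*}$. With probability at least $1-C(1+T/h_*)e^{-\lambda^2/2}$, the resulting chains are exactly the true components.
\item If $h_{jk}(t)\ge H$, then $f$ has a decomposition in $\cA_{C\epsilon,C\Omega}$ that agrees with the given one before $t-H$ and has $f_j$ and $f_k$ exchanged after $t+H$.
\end{enumerate}
\end{cor}

\begin{proof}
For part 1, apply Theorem \ref{thm:upper} at each time, and measure distances in $\|\cdot\|_{h_*}$. Each listed polynomial is within $\frac12$ of the true one. Shifting by $h_*$ multiplies the norm by at most $\sum_n1/n!<3$. The shifted true polynomial is within $h_*^s\le1$ of the true polynomial at the next time. So the correct link costs less than $\frac32+1+\frac12=3$. Distinct true polynomials are at least $6$ apart, so every other link costs more than $3$.

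For part 2, move a constant phase into $A_k$ so that $\Phi=\phi_k-\phi_j$ vanishes at $t$. Then $\Phi$ and its first $s$ derivatives are bounded by $C$ on $[t-1,t+1]$. Let $\zeta$ increase smoothly from $0$ to $1$ on this interval, and put $g_j=(1-\zeta)f_j+\zeta f_k$. This component has phase $\phi_j+\zeta\Phi$ and envelope
\[
(1-\zeta)A_je^{-i\zeta\Phi}+\zeta A_ke^{i(1-\zeta)\Phi},
\]
which satisfy the required bounds by \eqref{eq:LK}. The same holds for $g_k=\zeta f_j+(1-\zeta)f_k$, and $g_j+g_k=f_j+f_k$.
\end{proof}

\section{Implementation Overview}\label{sec:impl}

\subsection{Computation}

Each value $S(h,P)$ requires $\nu_2+1$ chirplet coefficients, with windows $x^\nu$, and one linear system whose size depends only on $s$ and $K$. For $h_*\le H$, detection computes $O\big((\Omega H)^{s-1}+\log(H/h_*)\big)$ such values. This is the size of a Fourier dictionary when $s=2$, and of a chirplet dictionary when $s=3$. The exponent does not depend on $K$, because we never search over tuples of components.

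The series in the refinement step can be stopped at any scale $\eta_n$. By \eqref{eq:Z}, this has the effect of replacing $\ell$ by $\max(\ell,\eta_n)$.

The order $M_1$ and the constants from Lemma \ref{lem:ann} grow quickly with $K$. We have not tuned them or tested the procedure numerically. Its role here is to show that the limit \eqref{eq:rate} is attained.

\subsection{Other kinds of data}

Theorem \ref{thm:upper} applies directly in the following situations.
\begin{itemize}
\item A real component $A\cos\phi$ is a pair of components with phases $\pm\phi$. A smooth bounded trend is a component with phase $0$.
\item If an amplitude satisfies only $|A'|\le\epsilon$, as in \cite{DLW} for bounded IFs, we convolve it with a fixed smooth kernel. The result has $s$th derivative $O(\epsilon)$ and differs from $A$ by $O(\epsilon)$. The difference is counted in $\delta$.
\item Uniform or nonuniform samples can be interpolated as in \cite{TBFW}, and the interpolation error is counted in $\delta$.
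\end{itemize}

\subsection{Choosing $\epsilon$}

The procedure finds the number of components and the crossing pattern, and its error adapts to the actual sizes of $\delta$ and $\sigma$. The parameter $\epsilon$ is different, because it is part of the question. Two nearby tones are also a single component with a beating envelope, if $\epsilon$ is large enough to allow that envelope.

\section{Examples}\label{sec:ex}

In the first three examples the amplitudes are of order one, the decomposition has room, and the errors are small enough for \eqref{eq:visible} to hold wherever we state an upper bound.

\subsection{Lipschitz frequencies}

Let $s=2$, which is the smoothness of the phases in \cite{DLW,TBFW}. Then $h_k=1/\Delta$, where $\Delta$ is the distance to the nearest other IF. Without noise, the optimal error in a component is of order $\min(1,\epsilon/\Delta^2)$. At a crossing $h_k=\infty$, and the components are not determined. At this level of smoothness, then, a frequency gap is required by the problem itself.

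\subsection{A transversal crossing}

Let $s=3$, and let two IFs cross with chirp rates that differ by $\kappa\gg\epsilon^{2/3}$. At the crossing $h_k=\kappa^{-1/2}$. The optimal errors are of order
\[
\epsilon\kappa^{-3/2}+\delta+\epsilon^{1/7}\sigma^{6/7}\quad\text{for the component},\qquad
\epsilon\kappa^{-1}+\epsilon^{1/3}\delta^{2/3}+\epsilon^{3/7}\sigma^{4/7}\quad\text{for the IF}.
\]
Once $\kappa\ge(\epsilon/\sigma)^{4/7}$, the crossing costs only a constant factor compared with an isolated component.

For comparison, the bounds of \cite{LHJC,CJLL} for reading a component off a chirplet ridge with window length $h$ contain a Taylor term of order $\epsilon h^3$ and a leakage term of order $(\kappa h^2)^{-1/2}$. For every $h$, the sum of these is at least $c(\epsilon\kappa^{-3/2})^{1/4}$. The true noiseless error is the fourth power of this quantity. The same rates hold when several IFs pass through one point, with $\kappa$ the distance to the nearest other chirp rate.

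\subsection{Tangencies}

Let $f_k(t)=a_k(\mu t)e^{i\varphi_k(\mu t)/\mu}$ for $k=1,2$, with fixed smooth profiles and $\mu\to0$, and take $\epsilon\asymp\mu^{s-1}$. Suppose that $\varphi_1'-\varphi_2'$ vanishes to order exactly $p$ at some point. If $s\ge p+2$, then $h_k\asymp\mu^{-p/(p+1)}$ there, and the optimal noiseless error is of order $\mu^{s/(p+1)-1}$. If $s\le p+1$, then $h_k=\infty$. So a contact of order $p$ can be resolved exactly when $s\ge p+2$.

\subsection{A weak component under a strong one}

Let a steady component of amplitude $\alpha\ll1$ cross one of amplitude about $1$, with $s=3$ and no noise. Theorem \ref{thm:upper} recovers it as soon as $\alpha\ge C\epsilon\kappa^{-3/2}$, with IF error $C\epsilon/(\kappa\alpha)$. By Theorem \ref{thm:lower}, neither the threshold nor the error can be improved in order.

\section{Conclusions and Future Directions}

The frequency gap assumed in the theory of Synchrosqueezing can be replaced by one local quantity, the resolution time \eqref{eq:hk}. Together with the noise level, it determines up to constants which components can be recovered and how accurately. It also governs whether they can be followed through a crossing.

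Three questions remain. First, our constants are far from optimal in $K$, and a practical algorithm needs smaller annihilators than those of Lemma \ref{lem:ann}. Second, suppose that the amplitudes are known to vary much more slowly than the phases. The upper bounds still hold, and Corollary \ref{cor:real} shows that they are sharp where three components meet in general position. We have not determined the rate at an isolated crossing of two such components, and it may be smaller. Third, we have treated Gaussian noise. The upper bound uses the noise only through \eqref{eq:tail}, which suggests an extension to the dependent, heavier-tailed noise of \cite{WZ}.

\begin{thebibliography}{99}

\bibitem{Betser} M. Betser, Sinusoidal polynomial parameter estimation using the distribution derivative, \emph{IEEE Trans. Signal Process.} 57 (2009).

\bibitem{CNW} S. Chand, J. Nolen and H.-T. Wu, On spectral interference of the short-time Fourier transform and its nonlinear variations, arXiv:2601.10910.

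\bibitem{CCW} Y.-C. Chen, M.-Y. Cheng and H.-T. Wu, Non-parametric and adaptive modelling of dynamic periodicity and trend with heteroscedastic and dependent errors, \emph{J. R. Stat. Soc. B} 76 (2014).

\bibitem{CW} Z. Chen and H.-T. Wu, Disentangling modes with crossover instantaneous frequencies by synchrosqueezed chirplet transforms, from theory to application, arXiv:2112.01857.

\bibitem{CJLL} C. K. Chui, Q. Jiang, L. Li and J. Lu, Analysis of a direct separation method based on adaptive chirplet transform for signals with crossover instantaneous frequencies, arXiv:2205.13562.

\bibitem{DLW} I. Daubechies, J. Lu and H.-T. Wu, Synchrosqueezed wavelet transforms: an empirical mode decomposition-like tool, \emph{Appl. Comput. Harmon. Anal.} 30 (2011), 243--261.

\bibitem{DMP} B. Dubois-Bonnaire, S. Meignen and K. Polisano, Instantaneous frequency estimation in noisy multicomponent signals with interfering modes based on Prony method and spline approximation, arXiv:2603.08198.

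\bibitem{GN} A. Goldenshluger and A. Nemirovski, Adaptive de-noising of signals satisfying differential inequalities, \emph{IEEE Trans. Inform. Theory} 43 (1997).

\bibitem{JN} A. Juditsky and A. Nemirovski, Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities, arXiv:0809.0814.

\bibitem{KMW} M. Kowalski, A. Meynard and H.-T. Wu, Convex optimization approach to signals with fast varying instantaneous frequency, arXiv:1503.07591.

\bibitem{Lepski} O. V. Lepski, On a problem of adaptive estimation in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990).

\bibitem{LHJC} L. Li, N. Han, Q. Jiang and C. K. Chui, A chirplet transform-based mode retrieval method for multicomponent signals with crossover instantaneous frequencies, arXiv:2010.01498.

\bibitem{LCJY} S. Li, J. Chen, Q. Jiang and G. Yu, High-order synchrosqueezed wavelet-chirplet transform for instantaneous frequency and chirprate estimation, arXiv:2606.01965.

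\bibitem{MP} S. Meignen and K. Polisano, Interference-aware instantaneous frequency and amplitude estimator for multicomponent signals, arXiv:2611.06347.

\bibitem{OSY} H. Owhadi, C. Scovel and G. R. Yoo, Kernel mode decomposition and programmable/interpretable regression networks, arXiv:1907.08592.

\bibitem{PH} S. Peng and W.-L. Hwang, Null space pursuit: an operator-based approach to adaptive signal separation, \emph{IEEE Trans. Signal Process.} 58 (2010).

\bibitem{PM} D.-H. Pham and S. Meignen, High-order synchrosqueezing transform for multicomponent signals analysis, with an application to gravitational-wave signal, \emph{IEEE Trans. Signal Process.} 65 (2017), 3168--3178.

\bibitem{SP} K. Stampfer and G. Plonka, The generalized operator based Prony method, arXiv:1901.08778.

\bibitem{TBFW} G. Thakur, E. Brevdo, N. S. Fu\v{c}kar and H.-T. Wu, The Synchrosqueezing algorithm for time-varying spectral analysis: robustness properties and new paleoclimate applications, \emph{Signal Process.} 93 (2013); arXiv:1105.0010.

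\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.

\bibitem{WFD} H.-T. Wu, P. Flandrin and I. Daubechies, One or two frequencies? The synchrosqueezing answers, \emph{Adv. Adapt. Data Anal.} 3 (2011).

\bibitem{WZ} H.-T. Wu and Z. Zhou, Uncertainty quantification of synchrosqueezing transform under complicated nonstationary noise, arXiv:2506.00779.

\bibitem{Yang} H. Yang, Statistical analysis of synchrosqueezed transforms, arXiv:1410.5939.

\end{thebibliography}

\end{document}
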